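\documentclass[12pt,oneside]{article}
\usepackage{amsmath}
\newcommand{\hk}{\hat k}
\newcommand{\hl}{\hat\ell}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wm}{\omega_{\min}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Monte Carlo simulation for radiative kaon decays\\[4pt]
beyond the leading soft-photon term}\\
\vspace{1cm}
{\bf Abstract}
\end{center}
{\small
Simulations of radiative $K$ decays rely on soft-photon exponentiation, which
gives to all orders in $\alpha$ the leading term in the radiated energy $E$.
Starting from the multi-photon soft theorem, we extend the exponentiation to
the next term in $E$, for any number of massive charged particles. The sum
over photons is carried out in closed form. We also give a method for
generating unweighted multi-photon events with the same accuracy, which is
exact at order $\alpha$ for all photon energies.}

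\section{Introduction}

Several kaon branching ratios are measured to a few parts in a thousand, and
their acceptances depend on how the photon tail is simulated. In the method of
Gatti~\cite{gatti}, the one-photon width at order $\alpha$ is multiplied by
$(E/M)^b$, where $M$ is the kaon mass and $b$ is the soft-photon
exponent~\cite{yfs,weinberg}. This factor is derived for $E\to0$. Terms of
relative order $E$, called next-to-leading power (NLP), are controlled only at
the lowest order in $\alpha$.

Later work has added the universal $O(\alpha)$ constants~\cite{isidori} and
the explicit generation of many photons~\cite{photos,sophty,photons}. Recent
generators include two-photon tree amplitudes~\cite{vincia,dave} or all the
leading collinear logarithms~\cite{price}. These additions do not determine
the virtual corrections at NLP. A complete second-order
matching~\cite{ceex,nnlo} contains them implicitly, but needs the one-loop
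radiative amplitude of each process. For amplitudes the problem is solved:
the theorem of Low, Burnett and Kroll (LBK)~\cite{lbk} has been extended to
one loop~\cite{esu}, and by Engel to all orders and any number of
photons~\cite{engel1,engel2}. His formula is infrared divergent and refers to
a fixed number of photons. Ref.~\cite{engel2} names the extension of the
exponentiation to NLP as a possible application, and we know of no work that
carries it out.

We do so here. We obtain a finite multi-photon distribution,
Eq.~(\ref{density}); the spectrum summed over all photons,
Eq.~(\ref{spectrum}); and a Monte Carlo (MC) recipe that reproduces both. The
only process-dependent input of the two formulae is the non-radiative width.

The expansion parameter is $\lambda=EM/m^2$, where $m$ is the smallest mass of
a charged particle in the decay~\cite{delduca}. At each order in $\alpha$ we
neglect terms of relative order $\lambda^2$, times logarithms. The scale
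$m^2/M$ is about 40~MeV for pions and 20~MeV for muons. For electrons it is
below 1~keV, so that we claim no practical gain for $K_{e2}$ and $K_{e3}$. We
sum over spins, stay away from thresholds and from zeros of the non-radiative
amplitude, and, like Ref.~\cite{gatti}, leave out electron loops and
additional $e^+e^-$ pairs.

\section{Bremsstrahlung at next-to-leading power}

Particle $i$ has momentum $p_i$, mass $m_i$ and charge $eQ_i$. The kaon has
$i=0$ and $\eta_0=-1$, and the decay products have $\eta_i=+1$. We set
$P_i=\eta_ip_i$ and $\sigma_i=\eta_iQ_i$, so that $\sum_i\sigma_i=0$. Energies
refer to the kaon rest frame. For a photon we write $k=\omega\hk$ with
$\hk^0=1$, and
$[dk]=d^3k/(2\omega(2\pi)^3)=\omega\,d\omega\,[d\hk]$, where
$[d\hk]=d\Omega/16\pi^3$. We define
\begin{equation}
J(k)=\sum_i\frac{\sigma_ip_i}{p_i\cdot k},\qquad S(k)=-e^2J^2,\qquad
F_i(k)=J-k\,\frac{p_i\cdot J}{p_i\cdot k},
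\end{equation}
\begin{equation}
D_k=e^2\sum_iQ_i\,F_i(k)\cdot\frac{\partial}{\partial p_i},\qquad
N_i(k,\ell)=-2e^4\eta_iQ_i^2\,F_i(k)\cdot F_i(\ell).
\end{equation}
The exponent $b$ is the time component of $B=\int[d\hk]\,S(\hk)\,\hk$.
$D_k$ is the LBK operator; it preserves the mass shells because
$p_i\cdot F_i=0$. Charge conservation, and the derivative
$\partial S(\ell)/\partial p_i=-2e^2\sigma_iF_i(\ell)/p_i\cdot\ell$, give
\begin{equation}
\label{ident}
D_k\sum_iP_i=S(k)\,k,\qquad
D_kS(\ell)=\sum_i\frac{N_i(k,\ell)}{p_i\cdot\ell}.
\end{equation}

Let $H(p)$ be the squared non-radiative amplitude, with all its virtual
corrections, in $4-2\epsilon$ dimensions. In our notation Engel's theorem,
Eq.~(2.17) of Ref.~\cite{engel2}, states that through NLP the squared
amplitude for $n$ photons is
\begin{equation}
\label{theorem}
H\prod_{a=1}^nS(k_a)\left\{1+\sum_a\frac{U(k_a)}{S(k_a)}
+\sum_{a<a'}\frac{G(k_a,k_{a'})}{S(k_a)S(k_{a'})}\right\},
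\end{equation}
where
\begin{equation}
U(k)=D_k\ln H+V(k),\qquad
G(k,\ell)=\sum_i\frac{N_i(k,\ell)}{p_i\cdot(k+\ell)},
\end{equation}
\begin{equation}
\label{loop}
V=2\,\mathrm{Re}\sum_{i,j}\int\frac{d^{4-2\epsilon}\ell}{(2\pi)^{4-2\epsilon}}\,
\frac{ie^4Q_i^2\sigma_j\,F_i(k)\cdot
\left[P_j-\ell\,P_i\cdot P_j/(P_i\cdot\ell+i0)\right]}
{(\ell^2+i0)(P_j\cdot\ell-i0)(P_i\cdot(k+\ell)+i0)}.
\end{equation}
Tensor reduction turns Eq.~(\ref{loop}) into Eqs.~(2.9) and (2.10) of that
paper. $H$ is needed at $\sum_iP_i=-\sum_ak_a$, and any smooth Lorentz
invariant continuation away from $\sum_iP_i=0$ can be used. Indeed, by
Eq.~(\ref{ident}), a term $X\cdot\sum_iP_i$ added to $H$ cancels between the
first two terms of Eq.~(\ref{theorem}).

The theorem is stated for fermions. It can be checked for mesons with the
external field method (see Ref.~\cite{lsw}). A soft field $A$ couples to the
external lines, and through covariant derivatives to a local vertex $C$, with
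$H=|C|^2$. Direct emission, charge radii and polarizabilities are of relative
order $\lambda^2$ or higher. For a wave function $\exp(iP_i\cdot x+i\chi_i)$,
the Klein--Gordon equation is $2P_i\cdot q_i+q_i^2-i\partial\cdot q_i=0$, with
$q_i=\partial\chi_i-e\sigma_iA$. Its first two iterations are
\[
\chi_i^{(0)}=-e\sigma_i\int_0^\infty dz\,P_i\cdot A,\qquad
\chi_i^{(1)}=\frac12\int_0^\infty dz\,(q_i^2-i\partial\cdot q_i),
\]
with the integrands taken at $x+zP_i$. The amplitude is therefore
\[
\exp\Big(i\sum_i\chi_i^{(0)}\Big)
\Big[C+\sum_iq_i\cdot\frac{\partial C}{\partial P_i}
+iC\sum_i\chi_i^{(1)}\Big]_{x=0}.
\]
For a real photon, $A=\xi e^{ik\cdot x}$, one has $\partial\cdot q_i=0$ and,
at $x=0$, $i\sum_i\chi_i^{(0)}=eJ\cdot\xi$ and
$q_i=-e\sigma_i(\xi-k\,p_i\cdot\xi/p_i\cdot k)$. After squaring, the
derivative term gives $D_kH$, and $q_i^2$ with two real photons gives $G$.
Virtual photons are contractions of $A$. They are all scaleless except one,
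which joins a factor of $q_i^2$ to the exponent while the other factor emits a
real photon. This gives $V$. The spin term of a lepton is linear in $A$, and
is absorbed in $D_kH$ by the sum over spins~\cite{lbk,engel1}.

\subsection{Cancellation of the infrared divergences}

The squared amplitude for a decay with no photon harder than $\omega$ is, at
leading power,
\begin{equation}
\label{W}
W(\omega)=H\exp\int[d\ell]\,S(\ell)\,\theta(M\omega-p_0\cdot\ell)
=W(M)\left(\frac{\omega}{M}\right)^b.
\end{equation}
It is finite~\cite{yfs} and Lorentz invariant. We now express $U$ in terms
of $W$.

Take the term $(i,j)$ of Eq.~(\ref{loop}) in the rest frame of particle $i$,
where $F_i(k)$ has no time component. The term $j=i$ vanishes by rotational
symmetry, and can be kept or dropped. Close the $\ell^0$ contour in the
half-plane free of the poles containing $P_i\cdot\ell$. It encloses one photon
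pole and, if $i$ and $j$ are both outgoing, the pole $P_j\cdot\ell=0$.

Summed over $j$, the photon poles give
\[
V_\gamma=-\sum_i\mathrm{P}\!\!\int[d\ell]\,
\frac{N_i(k,\ell)}{p_i\cdot\ell-\eta_i\,p_i\cdot k},
\]
where P is the principal value. With $z=p_i\cdot\ell/p_i\cdot k$, the radial
integral is $\mathrm{P}\!\int_0^\infty dz\,z^{-2\epsilon}/(z-\eta_i)$. It equals
$\pi\cot2\pi\epsilon$ for $\eta_i=1$ and $\pi/\sin2\pi\epsilon$ for
$\eta_i=-1$. Both are $1/2\epsilon+O(\epsilon)$, and $1/2\epsilon$ is the
analytic continuation of $-\int_0^1dz\,z^{-1-2\epsilon}$. Hence
\begin{equation}
\label{Vgamma}
V_\gamma=\sum_i\int[d\ell]\,\frac{N_i(k,\ell)}{p_i\cdot\ell}\,
\theta(p_i\cdot k-p_i\cdot\ell)+O(\epsilon).
\end{equation}

For the other pole, let $j$ move along the third axis with velocity
$\beta=\beta_{ij}$, so that $\ell^0=\beta\ell_3$. After the azimuthal average,
the square bracket in Eq.~(\ref{loop}) has only one space component,
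$-p_j^0(1-\beta^2)/\beta$. Calling $F_i^\parallel$ the component of $F_i(k)$
along this axis, and $\omega_i=p_i\cdot k/m_i$, we find
\[
V_{ij}=2e^4Q_i^2Q_jF_i^\parallel\,\frac{1-\beta^2}{\beta m_i}\;
\mathrm{P}\!\!\int\frac{d^3\ell}{(2\pi)^3}\,
\frac{1}{[\ell_\perp^2+(1-\beta^2)\ell_3^2](\omega_i+\beta\ell_3)}.
\]
The transverse integral is $-\ln|\ell_3|/2\pi$, plus a constant that drops out
of the principal value. Since
$\mathrm{P}\!\int_{-\infty}^\infty dz\,\ln|z|/(1+z)=-\pi^2/2$, the whole
integral is $1/8\beta$. On the other hand, the term $i$ of $D_k$ changes
$\beta$ by $-e^2Q_iF_i^\parallel(1-\beta^2)/m_i$. Therefore
\begin{equation}
\label{Vcoul}
\sum_{i\ne j}V_{ij}=\pi D_k\nu,\qquad
\nu=\sum_{0<i<j}\frac{\alpha Q_iQ_j}{\beta_{ij}}.
\end{equation}

Finally we differentiate Eq.~(\ref{W}) at fixed $\omega$, using
Eq.~(\ref{ident}):
\[
D_k\ln H=D_k\ln W(\omega)-\sum_i\int[d\ell]\,
\frac{N_i(k,\ell)}{p_i\cdot\ell}\,\theta(\omega-\ell^0)
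+\frac{e^2Q_0}{M}F_0(k)\cdot B.
\]
The last term comes from the $p_0$ in the step function. The integral differs
from Eq.~(\ref{Vgamma}) only in its upper limit, so the divergences cancel.
Taking $\omega=k^0$, and setting $x_i=p_i\cdot\hk$ and $x_i'=p_i\cdot\hl$, we
obtain
\begin{equation}
\label{U}
U(k)=D_k\ln\left[e^{\pi\nu}W(\omega)\right]+\frac{e^2Q_0}{M}F_0(k)\cdot B
+\sum_i\int[d\hl]\,\frac{N_i(k,\hl)}{x_i'}\ln\frac{x_i}{x_i'}.
\end{equation}
The term $\ln\omega\,D_kb$ contained here corresponds to the logarithmic soft
theorem of Ref.~\cite{sahoo}. Eq.~(\ref{U}) also gives all the
non-logarithmic terms, in four dimensions.

$U$ and $G$ are integrable at zero photon energy. Photons below a very small
energy $\wm$ thus enter only through the factors $S$, and turn $H$ into
$W(\wm)$. The density for $n$ photons above $\wm$, with respect to the exact
phase space, is
\begin{equation}
\label{density}
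\rho_n=W(\wm)\prod_{a=1}^nS(k_a)\,(1+X_n),
\end{equation}
where $X_n$ denotes the two sums in Eq.~(\ref{theorem}), with $U$ given by
Eq.~(\ref{U}).

\subsection{Energy spectrum}

Let $d\Gamma_\phi/dE$ be the distribution of $E=\sum_a\omega_a$, weighted with
a smooth function $\phi$ of the momenta of the other decay products. Let
$\Delta=(2\pi)^4\delta^4(\sum_iP_i)$, and
\[
\cD=\int[d\hk]\,D_{\hk}=\sum_id_i\cdot\frac{\partial}{\partial p_i},\qquad
d_i=e^2Q_i\int[d\hk]\,F_i(\hk).
\]
By Eq.~(\ref{ident}), the delta function of the radiative decay is
$\Delta+\sum_aD_{k_a}\Delta/S(k_a)$ through NLP. The recoil is thus described
by the same operator as the amplitude. (At first order a similar relation is
used in the study of power corrections in QCD~\cite{makarov}.)

We multiply by $e^{-\tau E}$ and integrate over all photons. Each NLP term
singles out one or two of them. The others exponentiate, and turn $W(\wm)$
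into $W(\bar\omega)$, with $\bar\omega=e^{-\gamma_E}/\tau$ and $\gamma_E$
Euler's constant. For the photons singled out we need
\[
\int_0^\infty\! d\omega\,e^{-\tau\omega}\ln\omega=\frac{\ln\bar\omega}{\tau},
\qquad
\int_0^\infty\!\!\int_0^\infty
\frac{d\omega\,d\omega'\,e^{-\tau(\omega+\omega')}}{\omega x+\omega'x'}
=\frac{\ln(x/x')}{\tau(x-x')}.
\]
Since $\ln W(\omega)$ is linear in $\ln\omega$, the first integral sets
$\omega=\bar\omega$ in Eq.~(\ref{U}) as well. The Laplace transform of the
spectrum is then
\begin{equation}
\label{laplace}
\frac1{2M}\int\prod_{i>0}[dp_i]\;\phi
\left[1+\frac{\cD+\pi(\cD\nu)+\kappa}{\tau}\right]
\big(\Delta\,W(\bar\omega)\big),
\end{equation}
where $[dp_i]$ is the invariant measure and, after symmetrizing in $\hk$
and $\hl$,
\begin{equation}
\label{kappa}
\kappa=\frac{d_0\cdot B}{M}+\frac12\sum_i\int[d\hk][d\hl]\,N_i(\hk,\hl)
\left[\frac1{x_i-x_i'}+\frac{x_i-x_i'}{x_ix_i'}\right]\ln\frac{x_i}{x_i'}.
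\end{equation}
For all momenta, $W(\bar\omega)$ and $W(\bar\omega)/\tau$ are the transforms
of $bW_E/E$ and of $W_E$, where
\[
W_E=\frac{e^{-\gamma_Eb}}{\Gamma(1+b)}\,W(M)\left(\frac EM\right)^b
\]
is the usual result for a total photon energy below $E$~\cite{yfs}.

It remains to integrate $\cD$ by parts. As $\Delta W_E$ is Lorentz invariant,
we may subtract from $\cD$ the boost of all momenta with rapidity
$\vec d_0/M$. The resulting operator $\tilde\cD$ leaves the kaon at rest. To
find its divergence, let $y_i$ be the rapidity of particle $i$, with
$\cosh y_i=p_i^0/m_i$. Direct differentiation gives
$\partial F_i^\mu/\partial p_i^\mu=2\sigma_i/p_i\cdot k$, so that for $i>0$
the divergence of $d_i$ is $(2\alpha/\pi)Q_i^2y_i/|\vec p_i|$. The angular
integral for $d_0$ gives
\[
\vec d_0=\frac\alpha\pi Q_0\sum_{j>0}Q_j\,g(y_j)\frac{\vec p_j}{|\vec p_j|},
\qquad g(y)=\coth y-\frac{y}{\sinh^2y}.
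\]
Since $g'+2g\coth y=2$, the divergence of the boost is
$\sum_jp_j^0\,\vec\nabla_j\cdot\vec d_0/M=2\alpha Q_0^2/\pi M$. The divergence
of $\tilde\cD$ is therefore $-h$, with
\begin{equation}
\label{h}
h=-\frac{2\alpha}{\pi}\sum_i\frac{\eta_iQ_i^2}{m_i}\,\frac{y_i}{\sinh y_i},
\end{equation}
where the last ratio is 1 for the kaon. We arrive at our main result:
\begin{equation}
\label{spectrum}
\boxed{\;\frac{d\Gamma_\phi}{dE}=\frac1{2M}\int d\Phi\;W_E
\left[\left(\frac bE+h+\pi\,\cD\nu+\kappa\right)\phi-\tilde\cD\phi\right],\;}
\end{equation}
where $d\Phi$ is the non-radiative phase space. The terms $h$ and
$\tilde\cD\phi$ are of order $\alpha$, and are the content of the original LBK
theorem. The terms $\pi\cD\nu$ and $\kappa$ are of order $\alpha^2$. At NLP
the bracket receives no higher orders in $\alpha$ and no logarithms of $E$,
and its coefficients depend only on the charges and momenta.

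\section{MC simulation for multiple photon emission}

Eq.~(\ref{density}) cannot be sampled as it stands, since it need not be
positive and does not describe hard photons. We combine it with the complete
one-photon squared amplitude at order $\alpha$, $|M_\gamma|^2$, which may
include direct emission. Let $H_0$ be $H$ at lowest order, and
$Z=W(M)/H_0=1+O(\alpha)$. Both are continued as smooth, positive, invariant
functions. The factor $Z$ contains the short-distance virtual corrections to
the non-radiative decay, and is an input. We choose once a pair of decay
products to absorb the recoil. The recipe is:
\begin{itemize}
\item[1)] Generate the hardest photon $k_1$ and the momenta $p^{(1)}$ with
density $|M_\gamma|^2Z\,(\omega_1/M)^b$, with $Z$ and $b$ taken at $p^{(1)}$.
\item[2)] Given $k_a$ and $p^{(a)}$, set $\omega_{a+1}=\omega_ar^{1/b_a}$,
with $r$ uniform in $(0,1)$ and $b_a=b(p^{(a)})$. If $\omega_{a+1}<\wm$, set
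$n=a$ and go to step 4.
\item[3)] Generate the direction with density $S(\hk;p^{(a)})/b_a$. Obtain
$p^{(a+1)}$ by subtracting $k_{a+1}$ from the total momentum of the pair, at
fixed angles in its rest frame. Discard the event if this is kinematically
impossible; otherwise return to step 2.
\item[4)] Accept the event with probability $w/2$, truncated to $[0,1]$,
with $w$ given below.
\end{itemize}
Step 1 is the generator of Ref.~\cite{gatti}, applied to the hardest photon,
and steps 2 and 3 are a standard ordered cascade. The NLP accuracy comes from
the weight
\begin{equation}
\label{weight}
w=\frac{W(\omega_n)\prod_aS(k_a)}{R_n}
\left[1+X_n-\frac{D_{k_1}\ln H_0}{S(k_1)}\right],
\end{equation}
\[
R_n=\frac{\Phi_1}{\Phi_n}\,W(\omega_1;p^{(1)})\,S(k_1;p^{(1)})
\prod_{a=2}^nS(k_a;p^{(a-1)})
\left(\frac{\omega_a}{\omega_{a-1}}\right)^{b_{a-1}}.
\]
Here $\Phi_a$ is the two-body phase-space volume of the pair at $p^{(a)}$, and
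momenta not shown are the final ones, $p^{(n)}$.

To establish the accuracy, note that each final state has exactly one history,
found by returning the photons to the pair, softest first. Steps 2 and 3 emit
a photon with probability
$S(k_{a+1};p^{(a)})(\omega_{a+1}/\omega_a)^{b_a}[dk_{a+1}]$. The cascade stops
with probability $(\wm/\omega_n)^{b_n}$, and the Jacobian of the recoil is
$\Phi_1/\Phi_n$. The density before step 4 is thus
$R_n(\wm/\omega_n)^{b_n}\,|M_\gamma|^2/SH_0$, with the last ratio taken at
$k_1$ and $p^{(1)}$. Multiplied by $w$, it becomes
\begin{equation}
\label{generated}
W(\wm)\prod_aS(k_a)\;\frac{|M_\gamma|^2}{SH_0}
\left[1+X_n-\frac{D_{k_1}\ln H_0}{S(k_1)}\right].
\end{equation}

Let all the photon energies go to zero, at fixed ratios and in directions
where $S\ne0$. Then $w=1+O(\lambda\ln\lambda)$, the truncation does not act,
and half of the events are accepted. By the LBK theorem,
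$|M_\gamma|^2/SH_0=1+D_{k_1}\ln H_0/S(k_1)+O(\lambda^2)$. Hence
Eq.~(\ref{generated}) equals $\rho_n$ through NLP, for every $n$ and to all
orders in $\alpha$. Near a zero of $S$ the truncation acts only where $J$ is
suppressed by a factor $\lambda$, up to logarithms, and there both densities
are of the neglected order.

For $n=1$ and any photon energy, the first factor in Eq.~(\ref{weight}) is 1
and the bracket is $1+O(\alpha)$. Events with $n\ge2$ are of order $\alpha^2$,
and those with $\omega_1<\wm$ integrate to $W(\wm)$. The recipe is therefore
exact at order $\alpha$ over the whole phase space, provided $Z$ is.

A further photon with $\omega\to0$ changes the momenta by $O(\omega)$ and $w$
by $O(\omega\ln\omega)$. The value of $\wm$ can thus be as small as desired,
at a cost of about $b\ln(\omega_1/\wm)$ additional photons per event.

\subsection{Two-body decays and comparisons}

For two-body decays $b$, $h$, $\cD\nu$ and $\kappa$ are constants, and the
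shape of the spectrum does not depend on $Z$:
\begin{equation}
\label{twobody}
\frac{d\Gamma}{dE}\propto E^{b-1}
\left[1+\frac{h+\pi\,\cD\nu+\kappa}{b}\,E\right].
\end{equation}
Let a charged decay product have momentum $p$, mass $m$ and rapidity $Y$. Set
$s=\sinh Y$, $c=\cosh Y$ and $p\cdot\hk=me^t$. After the azimuthal integration,
$e^2Q_iF_i(\hk)[d\hk]$ points along the flight axis in the rest frame of this
particle, and has length $(\alpha/\pi)f(t)\,dt/s^2$, where
\[
f=c-\cosh t\quad(K^\pm),\qquad
f=\frac{2c\,(c-\cosh t)}{2c-e^t}\quad(K_S\to\pi^+\pi^-).
\]
With $u=(t-t')/2$, the particle contributes $(\alpha/\pi)^2I/ms^4$ to
Eq.~(\ref{kappa}), where
\begin{equation}
\label{I}
I=\int_{-Y}^Y\!dt\int_{-Y}^Y\!dt'\,f(t)f(t')\,e^{-(t+t')/2}
\left[\frac{u}{\sinh u}+4u\sinh u\right].
\end{equation}
A charged kaon contributes $d_0\cdot(B+d_0)/M$, which by Eq.~(\ref{ident}) is
$d_0\cdot d_1/M$, with 1 the charged decay product. Therefore
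\[
\kappa_{K_S}=\frac{\alpha^2}{\pi^2}\frac{2I}{ms^4},\qquad
\kappa_{K^\pm}=\frac{\alpha^2}{\pi^2s^4}
\left[\frac Im-\frac{2c\,(cs-Y)(cY-s)}{M}\right].
\]
For $K^\pm$ the integral can be done analytically. The second term of
Eq.~(\ref{I}) factorizes as $2\int f\,dt\int f\,t\sinh t\,dt$. The first,
integrated at fixed $u$, is $4\int_0^Ydu\,u\,\zeta(u)$, with
\[
\zeta=\left[2s+\tfrac23s^3-\tfrac43s^3\sinh^2u-2c(Y-u)\right]\coth u
-2c+\tfrac23c\,(2s^2-1)\sinh^2u.
\]
In terms of $T_n=\int_0^Yu^n\coth u\,du$, the sum is
\begin{align}
I={}&8\left(s+\tfrac13s^3-cY\right)T_1+8c\,T_2
-\tfrac23\left[c\,(2s^2+5)Y^2+2sY-cs^2\right]\nonumber\\
&+2(cY-s)\left[(2c^2+1)Y-3cs\right].
\end{align}
For $K_S$ we have $\nu=-\alpha\coth2Y$ and $\cD(p_1+p_2)^2=2Mb$, so that
$\pi\cD\nu=2\pi\alpha b/(Mv\sinh^22Y)$, with $v=\tanh Y$.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
Decay & $b\times10^3$ & $Mh/b$ & $M\pi\cD\nu/b$ & $M\kappa/b$\\ \hline
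$K_S\to\pi^+\pi^-$ & 6.53 & $-4.06$ & $0.86\,\alpha/\pi$ & $3.5\,\alpha/\pi$\\ \hline
$K^\pm\to\pi^\pm\pi^0$ & 1.97 & $-4.32$ & 0 & $1.53\,\alpha/\pi$\\ \hline
$K^\pm\to\mu^\pm\nu$ & 3.20 & $-3.24$ & 0 & $2.07\,\alpha/\pi$\\ \hline
\end{tabular}
\end{center}
\caption{Exponent and coefficients of $E/M$ in Eq.~(\ref{twobody}). The value
of $\kappa$ for $K_S$ comes from a quadrature of Eq.~(\ref{I}) by hand, the
other entries from the closed formulae.}
\label{tab}
\end{table}

The coefficients are listed in Tab.~\ref{tab}. The prescription of
Ref.~\cite{gatti}, with constant $b$, gives Eq.~(\ref{twobody}) without the
last two columns. It is thus free of $E\ln E$ errors to all orders, and those
columns are its entire NLP error in the shape. For $K_S$ at $E=20$~MeV they
amount to $4\times10^{-4}$ of the leading term. If instead $b$ is taken at the
final pion momenta without the weight~(\ref{weight}), a spurious term
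$E\,(db/dM)\ln(M/E)$ appears, which is $1.4\times10^{-3}$ at the same energy.

We compared our formulae with two independent results. The first is the inner
bremsstrahlung spectrum of $K_S\to\pi^+\pi^-\gamma$ at order
$\alpha$~\cite{dafne}. Normalized to the non-radiative width, it is
$(1-2E/M)(v'/v)\,b(v')/E$, where $v'$ is the pion velocity in the $\pi\pi$
frame and $b(v)=(2\alpha/\pi)(2Y\coth2Y-1)$. Its expansion is
$b/E-8\alpha Y/\pi vM$, in agreement with Eq.~(\ref{h}).

The second tests the Coulomb term to all orders. Consider two slow opposite
charges produced at a point. Let their relative momentum and Coulomb parameter
be $p,\nu$ before the emission of a photon and $p',\nu'$ after it. Here $W$ is
proportional to the Sommerfeld factor
$\Sigma(\nu)=e^{-\pi\nu}|\Gamma(1+i\nu)|^2$, and $D_k/S$ shifts $p'$ to $p$.
Eq.~(\ref{U}) then predicts that the Coulomb interaction multiplies the
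radiative width by
\begin{equation}
\label{coulomb}
e^{-\pi\nu'}\,|\Gamma(1+i\nu)|^2.
\end{equation}
In quantum mechanics the dipole amplitude depends on $\nu$ through
$\Sigma(\nu)^{1/2}\int dr\,r\,\psi_1(\nu',p'r)\,\psi_0^+(\nu,pr)$, where
$\psi_1$ is the regular $P$-wave and $\psi_0^+$ the outgoing $S$-wave Coulomb
function. The two leading terms for $p'\to p$ come from large $r$. There the
slowly oscillating part of the integrand is, up to a constant of fixed
modulus,
\[
r^{1-i(\nu-\nu')}e^{i(p-p')r}\left[1+\frac{\nu-i}{pr}+\dots\right].
\]
The modulus of its integral is
$(p-p')^{-2}e^{\pi(\nu-\nu')/2}[1-(p-p')/p]$ through NLP. The ratio to the
width without Coulomb interaction is thus $\Sigma(\nu)e^{\pi(\nu-\nu')}$,
which is Eq.~(\ref{coulomb}).

\section{Conclusions}

Soft-photon exponentiation can be extended by one power of the radiated
energy, using only the non-radiative width. All the photonic corrections at
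this power are contained in Eq.~(\ref{spectrum}), for any number of massive
decay products. The recipe of Section~3 gives unweighted events with this
accuracy, with exact momentum conservation and with the complete $O(\alpha)$
spectrum. It has not been implemented, and we report no simulations or
timings.

For two-body kaon decays the new terms are below $10^{-3}$ in the range where
the expansion holds. At this level electron loops and pair
emission~\cite{pairs} also matter, and must be added separately. Extending the
result to the electron modes at measurable photon energies would require the
collinear region as well.

\end{document}
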